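# Sharp conditions for discretization invariance in Bayesian inversion with white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helin proved that posteriors and conditional means converge when the prior and the measurement are refined independently, provided the priors converge weakly and all their exponential moments are uniformly bounded. We determine the tail condition that is really needed. In Helin's setting, convergence for almost every datum has the critical moment $\exp\{\frac38(2\Lambda\|u\|)^{2/3}\}$, where $\Lambda$ bounds the forward operators, and an integral test decides the borderline. For every forward operator of infinite rank we find the critical exponent up to a factor $1+o(1)$. We then remove the tail condition entirely for priors that converge at a summable rate, and prove that the summability conditions are optimal. This covers Cauchy and other stable edge-preserving priors.

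## 1. Setting and results

### 1.1 The problem

Let $\mathcal H$ be a real Hilbert space with norm $|\cdot|$ and orthonormal basis $(e_j)_{j\ge1}$. Fix $1\le\lambda_1\le\lambda_2\le\cdots$ with $\sum\lambda_j^{-1}<\infty$. Define $S\subset\mathcal H\subset S'$ and their pairing by
$$\|h\|_S^2=\sum\lambda_jh_j^2,\qquad \|m\|_{S'}^2=\sum\lambda_j^{-1}m_j^2,\qquad\langle h,m\rangle=\sum h_jm_j .$$
White noise $\xi$ has independent $N(0,1)$ coordinates. Its law on $S'$ is denoted by $\gamma$.

Let $X$ be a separable Banach space with closed balls $B_R=\{\|u\|\le R\}$, and let $A:X\to S$ be a nonzero bounded linear operator. Let $P_k$ be finite-rank orthogonal projections of $\mathcal H$, with ranges in $S$, such that $P_kh\to h$ in $S$ for every $h\in S$. They act on $S'$ by duality. Put
$$P_\infty=I,\qquad A_k=P_kA,\qquad\Lambda=\sup_k\|A_k\|_{X\to S}.$$
The uniform boundedness principle gives $\Lambda<\infty$.

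*Helin's setting* [H] is the case
$$\mathcal H=L^2(\mathbb T),\quad S=H^1(\mathbb T),\quad S'=H^{-1}(\mathbb T),\quad \mathbb T=\mathbb R/\mathbb Z,\quad\lambda_j=1+4\pi^2\lfloor j/2\rfloor^2 .$$
His proper measurement projections satisfy our assumptions. Other Gaussian noises fit the general setting when $\mathcal H$ is their Cameron–Martin space, as in [LSS].

The datum is $m=Au^\dagger+\xi$. "Almost every $m$" refers to $\gamma$. By the Cameron–Martin theorem, the null sets are the same under any fixed $u^\dagger$, or any random $u^\dagger$ independent of $\xi$.

Let $\mu_n\Rightarrow\mu=\mu_\infty$ be weakly convergent priors on $X$. Define
$$\ell_m(h)=\langle h,m\rangle-\tfrac12|h|^2,\qquad L_k(u)=e^{\ell_m(A_ku)},$$
$$Z_{kn}(f)=\int fL_k\,d\mu_n,\qquad\pi_{kn}(f)=\frac{Z_{kn}(f)}{Z_{kn}(1)}.$$
Thus $\pi_{kn}$ is the posterior for the prior $\mu_n$ and the data $P_km$, and $\pi_{kn}(g)$ is the *reconstructor* of [LSS, H]. Write $Z=Z_{\infty\infty}$ and $\pi=\pi_{\infty\infty}$. The limit $k,n\to\infty$ means $\min(k,n)\to\infty$.

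A *gauge* is a continuous function $G:X\to[1,\infty)$ that is bounded on bounded sets. We write $\pi_{kn}\xrightarrow{G}\pi$ if $Z(G)<\infty$ and $\pi_{kn}(g)\to\pi(g)$ in norm for every continuous $g$, with values in a separable Banach space, such that $\sup\|g\|/G<\infty$. The gauge $G=1$ gives weak convergence. The gauge $G=1+\|u\|$ also gives convergence of conditional means.

The posteriors *diverge* at $m$ if they are not tight along some sequence $k_l,n_l\to\infty$. In that case they have no weak limit.

### 1.2 Previous results

Extending Lassas, Saksman and Siltanen [LSS], Helin [H, Theorem 1] proved the following for Hilbert spaces $X$. If
$$\sup_n\int e^{b\|u\|}\,d\mu_n<\infty\quad\text{for every }b>0,$$
then $\pi_{kn}\xrightarrow{G}\pi$ for $G=e^{C\|u\|}$ and every $m$.

Lasanen [La] extended the theory to Souslin spaces and non-Gaussian noise. Her condition is uniform integrability of the likelihood with respect to the priors at the given datum, which must then be verified for the priors at hand.

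Quantitative stability under changes of the prior was proved by Sprungk [Sp] and by Garbuno-Iñigo, Helin, Hoffmann and Hosseini [GHHH]; see also [CL, HH]. The bounds in [GHHH] allow unbounded likelihoods, but need a prior-integrable envelope of the likelihood, which also weights the distance between priors.

For heavy-tailed priors, Sullivan [Su] and Hosseini [Ho] proved well-posedness under growth restrictions on the likelihood. Chada, Lasanen and Roininen [CLR] proved posterior convergence for stable priors, focusing on finite-dimensional data and bounded likelihoods.

Continuity with respect to the prior in the weaker sense of convergence in probability is classical in nonlinear filtering [BKK]. Here, as in [H], the realization of the data is fixed.

### 1.3 New results

A *weight* is a continuous, nondecreasing, unbounded function $w:[0,\infty)\to[0,\infty)$. Consider the hypothesis
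$$\mu_n\Rightarrow\mu,\qquad\sup_n\int G(u)\,e^{w(\|u\|)}\,d\mu_n(u)<\infty.\tag{1}$$

- The weight $w$ **suffices at $m$** if, for all gauges and all priors, (1) implies $\pi_{kn}\xrightarrow{G}\pi$ at $m$.
- The weight $w$ **fails on $M\subset S'$** if a single sequence of finitely supported priors satisfies (1) with $G=1$ and has posteriors that diverge at every $m\in M$.

**Theorem 1 (the exact tail condition).** *Consider Helin's setting.*

*(a) If $\liminf_{R\to\infty}w(R)/R>0$, then $w$ suffices at every $m\in H^{-1}(\mathbb T)$.*

*(b) Let $\phi:[0,\infty)\to[1,\infty)$ be continuous and nondecreasing, and put*
$$w_\phi(R)=\frac38(2\Lambda R)^{2/3}+\frac{\phi(R)}{\sqrt8}(2\Lambda R)^{1/3},\qquad\mathcal J(\phi)=\int_1^\infty e^{-\phi(R)^2/2}\,\frac{dR}R .$$
*If $\mathcal J(\phi)<\infty$, then $w_\phi$ suffices at almost every $m$. The null set depends only on $\phi$ and $\Lambda$.*

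*(c) Both conditions are necessary. Let $X=L^2(\mathbb T)$ and $A=\Lambda(I-\Delta)^{-1/2}$, and let $P_k$ be the Fourier truncations. If $\liminf w(R)/R=0$, then $w$ fails at some $m$. If $\mathcal J(\phi)=\infty$, then $w_\phi$ fails on a set of full measure.*

Helin's theorem follows from (a) with $w(R)=R$. For almost every datum, one moment $\exp(c\|u\|^{2/3})$ is enough if $c>\frac38(2\Lambda)^{2/3}$, and in general it is not enough if $c\le\frac38(2\Lambda)^{2/3}$. More finely, if $\phi^2=2\log\log R+\beta\log\log\log R$ for large $R$, the condition in (b) is $\beta>2$.

Theorem 1 is optimal among all operators with a given $\Lambda$. To treat an individual operator, define
$$\Phi_m(R)=\sup_{k\in\mathbb N}\ \sup_{u\in B_R}\ell_m(A_ku),\qquad\psi(R)=\int\Phi_m(R)\,d\gamma(m).$$

**Theorem 2 (the threshold for each operator).** *In the general setting, let $A$ have infinite rank.*

*(a) If $\liminf_{R\to\infty}w(R)/\psi(R)>1$, then $w$ suffices at almost every $m$. If this lower limit is less than $1$, then $w$ fails on a set of full measure.*

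*(b) Suppose $X$ is a Hilbert space and $A_k(B_1)\subset A(B_1)$ for all $k$. Let $a_j$ be the nonzero singular values of $A:X\to\mathcal H$. Then*
$$\psi(R)\sim\frac12\inf_{t>0}\Big(\sum_j\frac{a_j^2}{a_j^2+t}+tR^2\Big)\qquad(R\to\infty).$$

For Gaussian blur with Fourier truncations, this shows that one bounded moment of any positive order is enough (Section 4).

The next theorem replaces tail bounds by a rate of approximation. Given a gauge $G$, put
$$d_n=\inf\ \mathbb E\Big[G(U)\min\{1,|AU'-AU|\}+\big(G(U')-G(U)\big)_+\Big],\tag{2}$$
where the infimum is over couplings of $U\sim\mu$ and $U'\sim\mu_n$. For $G=1$ this is a truncated Wasserstein distance between the images of the priors under $A$, and it involves no moments. Let
$$\rho(x)=\frac{x}{\sqrt{\log(e+1/x)}},\qquad\rho(0)=0.$$
Call the $P_k$ *nested* if their ranges increase, as they do for Fourier truncations and dyadic splines.

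**Theorem 3 (arbitrary tails).** *In the general setting, let $\mu_n\Rightarrow\mu$ and $\int G\,d\mu<\infty$.*

*(a) If the $P_k$ are nested and $\sum d_n<\infty$, then $\pi_{kn}\xrightarrow{G}\pi$ for almost every $m$.*

*(b) If $\sum\rho(d_n)<\infty$, then the complete-data posteriors satisfy $\pi_{\infty n}\xrightarrow{G}\pi$ for almost every $m$.*

*(c) For $G=1$, both conditions are optimal for every $A$ of infinite rank and every $\mu$. Let $\varepsilon_n\in(0,1)$ tend to $0$, and consider priors*
$$\mu_n=(1-\varepsilon_n)\mu+\varepsilon_n\delta_{u_n},$$
*for which $d_n\le\varepsilon_n$. If the $P_k$ are nested and $\sum\varepsilon_n=\infty$, the $u_n$ can be chosen so that $\pi_{kn}$ diverges almost surely. If $\sum\rho(\varepsilon_n)=\infty$, they can be chosen so that $\pi_{\infty n}$ diverges almost surely.*

The two conditions differ. At the rate $d_n=O(1/(n\log n))$, the complete-data posteriors always converge almost surely, while the double limit can almost surely fail to exist.

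**Corollary 4 (stable priors).** *Let $U$ be a symmetric $\alpha$-stable Lévy process, $0<\alpha<2$, regarded as an element of $X=L^2(0,1)$. Let $\mu$ be its law, and let $\mu_n$ be the law of $U_n(x)=U(2^{-n}\lfloor2^nx\rfloor)$. For every $A$ and all nested $P_k$, almost surely $\pi_{kn}\Rightarrow\pi$ as $k,n\to\infty$. If $\alpha>1$, the conditional means also converge.*

For $\alpha=1$ these are the one-dimensional Cauchy difference priors of [MRHL] on dyadic meshes.

To my knowledge, Theorem 1(b,c), Theorems 2 and 3, and Corollary 4 are new. Theorem 1(a) is a routine splitting argument, included to show that Helin's theorem is contained in ours.

## 2. An exact criterion at each datum

Including $k=\infty$ does not change the supremum that defines $\Phi_m$. We have
$$0\le\Phi_m(R)\le\Lambda R\|m\|_{S'},\qquad L_k(u)\le e^{\Phi_m(\|u\|)},\qquad L_k\le e^{|P_km|^2/2}\ \ (k<\infty).\tag{3}$$
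The function $\Phi_m$ is nondecreasing. Since $\ell_m(sh)\ge s\ell_m(h)$ for $0\le s\le1$, we also have $\Phi_m(sR)\ge s\Phi_m(R)$. Hence $\Phi_m$ is continuous. So is $\psi$, by (3) and dominated convergence.

The first lemma is the usual uniform integrability argument, as in [H, La].

**Lemma 5.** *Fix $m$. Let $\mu_n\Rightarrow\mu$ and $k_i,n_i\to\infty$, where $k_i=\infty$ is allowed. Write $Z_i=Z_{k_in_i}$.*

*(i) For continuous $f\ge0$, $\liminf Z_i(f)\ge Z(f)$. If $f$ is also bounded and has bounded support, then $Z_i(f)\to Z(f)$.*

*(ii) If $\limsup Z_i(G)\le Z(G)<\infty$, then $\pi_{k_in_i}\xrightarrow{G}\pi$.*

*Proof.* By Skorokhod's theorem, take $U_i\sim\mu_{n_i}$ and $U\sim\mu$ with $U_i\to U$ almost surely. Then
$$\|A_{k_i}U_i-AU\|_S\le\Lambda\|U_i-U\|+\|(P_{k_i}-I)AU\|_S\to0,$$
so $L_{k_i}(U_i)\to L_\infty(U)$. Part (i) follows from Fatou's lemma, and from bounded convergence using (3).

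In (ii), Scheffé's lemma shows that $G(U_i)L_{k_i}(U_i)$ converges in $L^1$. By Vitali's theorem, $Z_i(g)\to Z(g)$ for every continuous $g$ with $\|g\|\le CG$. In particular $Z_i(1)\to Z(1)>0$. ∎

**Lemma 6.** *Suppose $\mu_n\ge\varepsilon_n\delta_{u_n}$ with $\varepsilon_n\to0$. Suppose that, at $m$, there are $n_l\to\infty$, $k_l\le\infty$ and $c>0$ with*
$$\varepsilon_{n_l}L_{k_l}(u_{n_l})\ge c,\qquad Z_{k_ln_l}(1)<\infty .$$
*Then $k_l\to\infty$, $\|u_{n_l}\|\to\infty$, and $(\pi_{k_ln_l})$ is not tight.*

*Proof.* Since $L_{k_l}(u_{n_l})\to\infty$, the first two claims follow from (3). If the posteriors were tight, some ball $B_R$ would have posterior mass at least $1/2$ for all $l$. Then $Z_{k_ln_l}(1)\le2e^{\Phi_m(R)}$, and so
$$\pi_{k_ln_l}(\{u_{n_l}\})\ge\tfrac c2e^{-\Phi_m(R)}.$$
As $\|u_{n_l}\|\to\infty$, this contradicts tightness. ∎

**Proposition 7.** *A weight $w$ suffices at $m$ if and only if*
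$$w(R)-\Phi_m(R)\to+\infty\qquad(R\to\infty).\tag{4}$$
*Moreover, if $M\subset S'$ is $\sigma$-compact, then $w$ fails on the set of all $m\in M$ that violate (4).*

*Proof.* Assume (1) and (4), and let $C$ be the supremum in (1). By (3),
$$Z_{kn}(G)\le C\sup_re^{\Phi_m(r)-w(r)}<\infty,$$
so $Z(G)<\infty$ by Lemma 5(i). Let $\chi:X\to[0,1]$ be continuous, equal to $1$ on $B_R$ and to $0$ outside $B_{R+1}$. Then
$$Z_{kn}(G\chi)\to Z(G\chi)\le Z(G),\qquad Z_{kn}(G(1-\chi))\le C\sup_{r\ge R}e^{\Phi_m(r)-w(r)}.$$
Letting $R\to\infty$ gives $\limsup Z_{kn}(G)\le Z(G)$. By Lemma 5(ii), $w$ suffices at $m$.

We now prove the last assertion. Applied to singletons, it also gives the necessity of (4).

Write $M=\bigcup M_i$ with $M_i$ compact and increasing. For each $i\ge1$ consider the functions
$$m\mapsto\ell_m(A_ku)-w(\|u\|),\qquad k\in\mathbb N,\quad i-1\le\|u\|<i .$$
They are uniformly bounded on $M_i$ and are $\Lambda i$-Lipschitz. By the Arzelà–Ascoli theorem, finitely many of them form a $1$-net for this family in $C(M_i)$. List the corresponding pairs $(k,u)$, for $i=1,2,\dots$ in turn, as $(\kappa_n,u_n)_{n\ge1}$. Then $\|u_n\|\to\infty$. Put
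$$\varepsilon_n=e^{-w(\|u_n\|)},\qquad\mu_n=(1-\varepsilon_n)\delta_0+\varepsilon_n\delta_{u_n}.\tag{5}$$
These priors satisfy (1) with $G=1$ and $\mu=\delta_0$.

Let $m\in M$ violate (4). There are $C'<\infty$, $R_l\to\infty$, $k'_l\in\mathbb N$ and $v_l\in B_{R_l}$ such that
$$\ell_m(A_{k'_l}v_l)\ge w(R_l)-C'\ge w(\|v_l\|)-C'.$$
The left side tends to infinity, so $\|v_l\|\to\infty$ by (3). For large $l$, the index $i$ with $i-1\le\|v_l\|<i$ therefore satisfies $m\in M_i$. The net supplies $n_l\to\infty$ with
$$\varepsilon_{n_l}L_{\kappa_{n_l}}(u_{n_l})\ge e^{-C'-1}.$$
By Lemma 6 the posteriors diverge at $m$. ∎

Since $\gamma$ is carried by a $\sigma$-compact set, almost sure failure of (4) implies that $w$ fails on a set of full measure.

The conditional means for (5) are also unbounded, because $u_{n_l}$ keeps posterior mass bounded away from zero. The limit $\delta_0$ plays no special role in the divergence of the posteriors: the proof works with $\delta_0$ replaced by any sequence of priors satisfying (1).

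We shall compute $\Phi_m$ with the following standard duality formula.

**Lemma 8.** *Let $X$ be a Hilbert space, and let $A:X\to\mathcal H$ have infinite rank and singular system $Ax_j=a_jv_j$. Put $\zeta_j=\langle v_j,m\rangle$. If $\sum\zeta_j^2=\infty$, which holds almost surely, then for all $R>0$*
$$\sup_{u\in B_R}\ell_m(Au)=\frac12\min_{t>0}\Big(\sum_j\frac{a_j^2\zeta_j^2}{a_j^2+t}+tR^2\Big).$$

*Proof.* The operator $A:X\to\mathcal H$ is Hilbert–Schmidt because the inclusion $S\subset\mathcal H$ is. Also $v_j\in S$, and $\sum a_j^2\zeta_j^2<\infty$ because $u\mapsto\langle Au,m\rangle$ is bounded.

The function $\ell_m(Au)-\frac t2\|u\|^2$ is maximized at
$$u_t=\sum_j\frac{a_j\zeta_j}{a_j^2+t}\,x_j,\qquad\text{with value}\quad\frac12\sum_j\frac{a_j^2\zeta_j^2}{a_j^2+t}.$$
This proves "$\le$" for every $t$. The norm $\|u_t\|$ is continuous in $t$, tends to $0$ as $t\to\infty$, and tends to $\infty$ as $t\to0$. Equality holds for the $t$ with $\|u_t\|=R$. ∎

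## 3. Proof of Theorem 1

Put $F_m(r)=\sup_{\|h\|_S\le r}\ell_m(h)$. Then
$$\Phi_m(R)\le F_m(\Lambda R),\quad\text{with equality in the example of part (c).}\tag{6}$$

### 3.1 Every datum

Given $\eta>0$, write $m=m'+m''$ with $m'\in\mathcal H$ and $\|m''\|_{S'}\le\eta$. Then $F_m(r)\le\frac12|m'|^2+\eta r$. Thus $\Phi_m(R)=o(R)$, and Proposition 7 gives (a).

Suppose instead that $\liminf w(R)/R=0$. Choose $R_l\to\infty$ with $\sum(w(R_l)/R_l)^2<\infty$, and choose $j_1<j_2<\cdots$ with $\lambda_{j_l}\ge(\Lambda R_l)^2$. Put
$$h_l=\Lambda R_l\lambda_{j_l}^{-1/2}e_{j_l},\qquad m=\sum_l\frac{w(R_l)}{\Lambda R_l}\lambda_{j_l}^{1/2}e_{j_l}\in S'.$$
Then $\|h_l\|_S=\Lambda R_l$ and $\ell_m(h_l)\ge w(R_l)-\frac12$. So (4) is violated in the example. This proves the first assertion of (c).

### 3.2 An almost sure expansion

We use the Komlós–Major–Tusnády theorem [KMT]. It states that an i.i.d. sequence with mean $0$, variance $1$, and moment generating function finite near $0$ can be realized together with a Brownian motion $W_0$ so that its partial sums equal $W_0(n)+O(\log n)$ almost surely.

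The function $F_\xi$ depends only on the sequence $(\xi_j^2)$. We may therefore work with such a realization of $(\xi_j^2-1)/\sqrt2$. Implied constants below may be random.

**Lemma 9.** *There is a continuous centered stationary Gaussian process $Y$, with covariance $\mathbb EY(0)Y(\tau)=\operatorname{sech}(\tau/2)$, such that almost surely, as $r\to\infty$,*
$$F_\xi(r)=\frac38N_0+\sqrt{\frac{N_0}8}\;Y(\log N_0)+O(N_0^{1/5}),\qquad N_0=(2r)^{2/3}.$$

*Proof.* Let $f(y)=(1+y^2)^{-1}$ and $q=-f'$. Apply Lemma 8 to $(I-\Delta)^{-1/2}$, with $t=N^{-2}$. It gives
$$F_\xi(r)=\min_{N>0}\Big(Q(N)+\frac{N_0^3}{8N^2}\Big),\qquad Q(N)=\frac12\sum_j\xi_j^2f\big(\sqrt{\lambda_j}/N\big).\tag{7}$$

*Step 1: expansion of $Q$.* Let $T(x)=\sum_{\sqrt{\lambda_j}\le x}\xi_j^2$. This sum has $x/\pi+O(1)$ terms. Brownian increments over intervals of bounded length near $x$ are almost surely $O(\log(2+x))$. Hence, with the Brownian motion $W(x)=\sqrt\pi\,W_0(x/\pi)$,
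$$T(x)=\frac x\pi+\sqrt{\frac2\pi}\,W(x)+O(\log(2+x)),\qquad x\ge0 .$$
We have $Q(N)=\frac12\int_0^\infty T(Ny)q(y)\,dy$ and $\int_0^\infty yq(y)\,dy=\pi/2$. Therefore, as $N\to\infty$,
$$Q(N)=\frac N4+D(N)+O(\log N),\tag{8}$$
where
$$D(N)=\frac1{\sqrt{2\pi}}\int_0^\infty W(Ny)q(y)\,dy=\frac1{\sqrt{2\pi}}\int_0^\infty f(x/N)\,dW(x).$$

*Step 2: the process $D$.* The Itô isometry gives
$$\mathbb ED(N)D(N')=\frac1{2\pi}\int_0^\infty f(x/N)f(x/N')\,dx=\frac{NN'}{4(N+N')}.$$
So $Y(\tau)=\sqrt8\,e^{-\tau/2}D(e^\tau)$ has the stated covariance.

Substituting $x=Ny$ in the first formula for $D$ and differentiating the kernel gives
$$D'(N)=-\frac1{\sqrt{2\pi}\,N}\int_0^\infty W(Ny)\,(yq(y))'\,dy .$$
Almost surely $|W(x)|=O((1+x)^{3/5})$, while $|q(y)|+|(yq(y))'|=O((1+y)^{-3})$. These bounds justify the differentiation and give
$$D(N)=O(N^{3/5}),\qquad D'(N)=O(N^{-2/5}).\tag{9}$$

*Step 3: the minimum.* At $N=N_0$, the expression minimized in (7) equals $(\frac38+o(1))N_0$. For $N\le N_0/2$ it is at least $N_0/2$. For $N\ge2N_0$ it is at least $Q(2N_0)=(\frac12+o(1))N_0$. So for large $r$ the minimum is attained in $[N_0/2,2N_0]$.

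The function $p(N)=N/4+N_0^3/(8N^2)$ has $p(N_0)=\frac38N_0$ and $p'(N_0)=0$. On this interval $p''\ge3/(64N_0)$. By (9), throughout the interval,
$$p(N)+D(N)-p(N_0)-D(N_0)\ \ge\ \frac{3(N-N_0)^2}{128N_0}-CN_0^{-2/5}|N-N_0|\ \ge\ -C'N_0^{1/5}.$$
Together with (8), this gives the lower bound in the lemma. Taking $N=N_0$ in (7) gives the upper bound. ∎

### 3.3 The integral test

We use the following case of the theorem of Qualls and Watanabe [QW].

> Let $Y$ be a continuous centered stationary Gaussian process whose covariance is $1-c\tau^2+o(\tau^2)$ at $0$ and $O(\tau^{-a})$ at infinity, with $a,c>0$. Let $\theta$ be positive and increasing. The probability that $Y(\tau)>\theta(\tau)$ for arbitrarily large $\tau$ is $0$ if $\int^\infty e^{-\theta^2/2}\,d\tau$ converges, and $1$ if it diverges.

It applies to the covariance $\operatorname{sech}(\tau/2)$. Put $\tau=\frac23\log(2\Lambda R)$ and $\varphi(\tau)=\phi(R)$. Then $\mathcal J(\phi)$ is finite exactly when $\int^\infty e^{-\varphi^2/2}\,d\tau$ is finite. Lemma 9 gives
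$$w_\phi(R)-F_\xi(\Lambda R)=\frac{e^{\tau/2}}{\sqrt8}\Big(\varphi(\tau)-Y(\tau)+O(e^{-3\tau/10})\Big).\tag{10}$$

Suppose $\mathcal J(\phi)<\infty$. For $\tau\ge2$, the function $\theta=\min(\varphi,\tau)-1/\tau$ is positive and increasing, and $\theta^2\ge\min(\varphi,\tau)^2-2$. Its test integral therefore converges. Almost surely, $Y\le\varphi-1/\tau$ for all large $\tau$, so (10) tends to $+\infty$. Now (6) and Proposition 7 prove (b).

Suppose $\mathcal J(\phi)=\infty$. Since $\varphi\ge1$, the function $\theta=\varphi+1/\varphi-1/(2\tau)$ is positive and increasing for $\tau\ge2$, and $\theta^2\le\varphi^2+3$. Its test integral diverges, so almost surely $Y>\theta$ at arbitrarily large times.

The test applied to the function $\tau-1$ shows that eventually $Y\le\tau-1$. At the large times when $Y>\theta$ we thus have $\varphi<\tau$, and hence $Y>\varphi+1/(2\tau)$. So (10) has lower limit $-\infty$. By (6), condition (4) is almost surely violated in the example. Proposition 7 completes the proof of (c). ∎

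## 4. Proof of Theorem 2

**(a)** By Proposition 7, it is enough to prove
$$\psi(R)\to\infty,\qquad\Phi_\xi(R)/\psi(R)\to1\quad\text{almost surely}.\tag{11}$$

If $V\subset A(X)$ is a subspace of dimension $d$, then $\lim_R\Phi_\xi(R)\ge\sup_{h\in V}\ell_\xi(h)$. The right side has mean $d/2$. Since $d$ is arbitrary, monotone convergence gives $\psi\to\infty$.

Next we show that
$$\operatorname{Var}\Phi_\xi(R)\le2\psi(R).\tag{12}$$
Related concentration estimates for such suprema appear in the study of constrained least squares [Ch].

The set $K=\bigcup_kA_k(B_R)$ is star-shaped about $0$. Let $(h_i)$ be dense in $K$ for the norm of $S$, and put
$$f_l(m)=\max_{i\le l}\ \max_{0\le s\le1}\ell_m(sh_i).$$
Then $0\le f_l(m)\uparrow\Phi_m(R)$. The function $f_l$ is a convex Lipschitz function of the projection of $m$ onto $\operatorname{span}(h_1,\dots,h_l)$. Under $\gamma$, this projection is a standard Gaussian vector.

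Wherever $f_l$ is differentiable, its gradient is a maximizer $h=sh_i$. Shrinking $h$ cannot increase $\ell_m(h)$, so $\langle h,m\rangle\ge|h|^2$. Hence $|\nabla f_l|^2=|h|^2\le2f_l$. The Gaussian Poincaré inequality gives $\operatorname{Var}f_l\le2\mathbb Ef_l$. Letting $l\to\infty$, with the domination (3), proves (12).

By continuity, choose $R_i$ with $\psi(R_i)=i^2$. Chebyshev's inequality and (12) give
$$\mathbb P\big(|\Phi_\xi(R_i)/i^2-1|>\eta\big)\le\frac2{\eta^2i^2}.$$
The Borel–Cantelli lemma proves (11) along $(R_i)$. Both functions are monotone and $(i+1)^2/i^2\to1$, so (11) follows.

**(b)** Here $\Phi_m(R)=\sup_{u\in B_R}\ell_m(Au)$, and Lemma 8 applies. Let $\bar\psi(R)$ be the right side of the claimed formula.

Fix $\eta\in(0,1)$. By the strong law of large numbers, almost surely there is $C$ such that $|\sum_{j\le J}(\zeta_j^2-1)|\le\eta J+C$ for all $J$. The numbers $\omega_j=a_j^2/(a_j^2+t)$ lie in $[0,1]$, are nonincreasing, and are summable. Summation by parts gives
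$$\Big|\sum_j\omega_j\zeta_j^2-\sum_j\omega_j\Big|\le\eta\sum_j\omega_j+C\qquad\text{for all }t>0 .$$
Thus $|\Phi_\xi-\bar\psi|\le\eta\bar\psi+C$. With (11), this proves $\psi\sim\bar\psi$. ∎

**Example.** In Helin's setting, let $X=L^2(\mathbb T)$, let $A$ be the Fourier multiplier $e^{-b|j|^\beta}$ with $b,\beta>0$, and let $P_k$ be the Fourier truncations. As $t\to0$,
$$\sum_{j\in\mathbb Z}\frac1{1+te^{2b|j|^\beta}}\sim2\Big(\frac{\log(1/t)}{2b}\Big)^{1/\beta}.$$
For an upper bound on $\bar\psi$, take $t=R^{-2}$. For a lower bound, separate the cases $t\le R^{-2+\eta}$ and $t>R^{-2+\eta}$. The result is
$$\psi(R)\sim(b^{-1}\log R)^{1/\beta}.$$
For Gaussian blur ($\beta=2$), the bound $\sup_n\int\|u\|^p\,d\mu_n<\infty$ for any one $p>0$ therefore gives almost sure weak convergence of the posteriors. For the Poisson kernel ($\beta=1$), it does so if $p>1/b$, and in general it does not if $p<1/b$.

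## 5. Proof of Theorem 3

### 5.1 A one-sided comparison

The main step bounds the effect of changing the prior by the effect of adding a small positive measure. The same measure works for every datum and every measurement level.

**Lemma 10.** *If $d_n<\infty$, there is a positive measure $\sigma_n$ on $X$ with $\sigma_n(X)\le2d_n$ such that*
$$Z_{kn}(G)\le Z_{k\infty}(G)+\int L_k\,d\sigma_n\qquad\text{for all }m\in S',\ k\le\infty.\tag{13}$$

*Proof.* For $u,u'\in X$ put $\theta=\min\{1,|Au'-Au|\}$. Let $u''=u+(u'-u)/\theta$ if $\theta>0$, and let $u''=u$ otherwise. We claim that
$$L_k(u')\le L_k(u)+2\theta L_k(u'').\tag{14}$$
This is clear for $\theta\in\{0,1\}$. For $0<\theta<1$ we have $u'=(1-\theta)u+\theta u''$ and $|A_k(u''-u)|\le|A(u''-u)|=1$. Moreover,
$$\ell_m(A_ku')=(1-\theta)\ell_m(A_ku)+\theta\ell_m(A_ku'')+\tfrac12\theta(1-\theta)|A_k(u''-u)|^2 .$$
Convexity of the exponential gives
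$$L_k(u')\le e^{\theta(1-\theta)/2}\big[(1-\theta)L_k(u)+\theta L_k(u'')\big].$$
Since $(1-\theta)e^{\theta/2}\le1$ and $e^{1/8}\le2$, this proves (14). Consequently
$$G(u')L_k(u')\le G(u)L_k(u)+2\theta G(u)L_k(u'')+\big(G(u')-G(u)\big)_+L_k(u').$$

The infimum in (2) is attained, because the cost is continuous and nonnegative and the couplings form a weakly compact set. Integrate the last inequality against an optimal coupling $(U,U')$. This gives (13) with
$$\int f\,d\sigma_n=\mathbb E\Big[2\theta G(U)f(U'')+\big(G(U')-G(U)\big)_+f(U')\Big].\qquad∎$$

We also need a martingale identity. Let $P$ be a finite-rank orthogonal projection with range in $S$. For $h\in S$ we have $\ell_\xi(h)=\ell_\xi(Ph)+\ell_\xi(h-Ph)$. The second term is independent of $P\xi$, and its exponential has mean $1$. So, for any finite positive measure $\sigma$, the variable $V_\sigma=\int e^{\ell_\xi(Au)}\,d\sigma(u)$ satisfies
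$$\mathbb EV_\sigma=\sigma(X),\qquad\mathbb E[V_\sigma\mid P\xi]=\int e^{\ell_\xi(PAu)}\,d\sigma(u).\tag{15}$$
In the rest of this section we take $m=\xi$. With $\sigma=G\mu$, (15) shows that $Z(G)<\infty$ almost surely.

### 5.2 Part (a)

The $\sigma$-fields generated by $P_k\xi$ increase, and together they generate that of $\xi$. By (15) and martingale convergence, $Z_{k\infty}(G)\to Z(G)$ almost surely. Doob's maximal inequality gives, for $t>0$,
$$\mathbb P\Big(\sup_k\int L_k\,d\sigma_n>t\Big)\le\frac{2d_n}t .$$
By the Borel–Cantelli lemma, this supremum tends to $0$ almost surely as $n\to\infty$. Hence (13) gives $\limsup_{k,n}Z_{kn}(G)\le Z(G)$, and Lemma 5(ii) applies.

### 5.3 Part (b)

We use the improvement of Markov's inequality due to Eldan and Lee [EL] and Lehec [Le]. The following sharp form for log-convex functions is the main theorem of [GMRS], where it is also credited to van Handel.

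> If $V>0$ is a log-convex function of a finite-dimensional standard Gaussian vector and $\mathbb EV=1$, then $\mathbb P(V\ge x)\le\mathbb P\big(N(0,1)\ge\sqrt{2\log x}\big)$ for $x>1$.

The right side is at most $1/(x\sqrt{\log x})$.

Let $\sigma$ have mass $s>0$. By (15) and Hölder's inequality, $\mathbb E[V_\sigma\mid\xi_1,\dots,\xi_J]$ is a finite, positive, log-convex function of $(\xi_1,\dots,\xi_J)$ with mean $s$. It converges almost surely to $V_\sigma$ as $J\to\infty$. Fatou's lemma gives
$$\mathbb P(V_\sigma>t)\le\frac s{t\sqrt{\log(t/s)}}\qquad(t>s).$$
For $\sigma=\sigma_n$ and fixed $t$, this bound is $O(\rho(d_n))$. By the Borel–Cantelli lemma, $V_{\sigma_n}\to0$ almost surely. Now apply (13) with $k=\infty$ and Lemma 5(ii).

### 5.4 Part (c): complete data

Suppose $\sum\rho(\varepsilon_n)=\infty$. Choose orthonormal vectors $v_n\in A(X)$. Put $r_n=\sqrt{2\log(1/\varepsilon_n)}$ and choose $u_n$ with $Au_n=r_nv_n$. Then
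$$\varepsilon_nL_\infty(u_n)\ge1\quad\Longleftrightarrow\quad\langle v_n,\xi\rangle\ge r_n .$$
These events are independent. Their probabilities are asymptotic to $\varepsilon_n/(r_n\sqrt{2\pi})$, which is comparable to $\rho(\varepsilon_n)$. Almost surely infinitely many of them occur, and Lemma 6 applies with $k_l=\infty$.

### 5.5 Part (c): the double limit

Suppose the $P_k$ are nested and $\sum\varepsilon_n=\infty$. We choose $u_n$ so that $\log L_k(u_n)$ follows a random walk as $k$ increases.

*A bound for the walk.* Let $\Sigma_j$ be a random walk started at $0$ whose steps are distributed as $\eta\sim N(-\frac12,1)$. We recall the classical Cramér–Lundberg lower bound. For $x>0$ let $\tau$ be the first time that $\Sigma_j\ge x$. The martingale $e^{\Sigma_j}$ has mean $1$, tends to $0$, and is bounded by $e^x$ before $\tau$. Optional stopping gives $\mathbb E[e^{\Sigma_\tau};\tau<\infty]=1$.

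The Gaussian tail estimate gives $C_0:=\sup_{y\ge0}\mathbb E[e^{\eta-y}\mid\eta\ge y]<\infty$. Conditioning on the position before the crossing, we obtain $1\le C_0e^x\,\mathbb P(\tau<\infty)$. We can therefore choose integers $J_n\ge1$ with
$$\mathbb P\Big(\max_{j\le J_n}\Sigma_j\ge\log\frac1{\varepsilon_n}\Big)\ge\frac{\varepsilon_n}{2C_0}.\tag{16}$$

*Embedding the walk.* Split $\mathbb N$ into consecutive blocks $\mathcal I_n$ of length $J_n$, and put $k_0=1$. For $i\in\mathcal I_n$, choose inductively $v_i\in A(X)$ and $k_i>k_{i-1}$ such that
$$P_{k_{i-1}}v_i=0,\qquad|P_{k_i}v_i|=1,\qquad\|P_kv_i-P_{k_i}v_i\|_S\le J_n^{-2}\quad(k\ge k_i).$$
This is possible because $A(X)$ is infinite-dimensional, so it contains some $v\ne0$ with $P_{k_{i-1}}v=0$. Since $P_kv\to v$ in $S$, it is enough to take $k_i$ large and rescale $v$.

By nestedness, the vectors $z_i=P_{k_i}v_i$ are orthonormal, and $P_{k_j}v_i=0$ for $j<i$. Choose $u_n$ with $Au_n=\sum_{i\in\mathcal I_n}v_i$. For $j\in\mathcal I_n$,
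$$A_{k_j}u_n=y+r,\qquad y=\sum_{i\in\mathcal I_n,\ i\le j}z_i,\qquad|y|\le\sqrt{J_n},\qquad|r|\le\|r\|_S\le J_n^{-1}.$$
Expanding $\ell_\xi(y+r)$ gives
$$\log L_{k_j}(u_n)\ge\sum_{i\in\mathcal I_n,\ i\le j}\Big(\langle z_i,\xi\rangle-\frac12\Big)-\|\xi\|_{S'}-2 .$$
The sums on the right are copies of the walk $\Sigma$, and they are independent for different $n$. By (16) and the second Borel–Cantelli lemma, almost surely there are infinitely many $n$ for which some $j\in\mathcal I_n$ satisfies
$$\varepsilon_nL_{k_j}(u_n)\ge e^{-\|\xi\|_{S'}-2}.$$
Lemma 6 completes the proof. ∎

## 6. Proof of Corollary 4

Lévy's maximal inequality gives $\mathbb E\|U\|^p<\infty$ for $0<p<\alpha$. Put $N=2^n$. By stationarity of increments and self-similarity,
$$\|U_n-U\|^2=N^{-1-2/\alpha}\sum_{j=1}^N\eta_j^2,$$
where each $\eta_j$ has the law of $\|U\|$. Since $p/2<1$, subadditivity gives
$$\mathbb E\|U_n-U\|^p\le N^{1-p/2-p/\alpha}\,\mathbb E\|U\|^p .$$
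The exponent is negative when $p$ is close to $\alpha$. Fix such a $p$. The bound then decays geometrically in $n$, so $\mu_n\Rightarrow\mu$. It also shows that every positive moment of $\min\{1,|AU_n-AU|\}$ decays geometrically. Hence $\sum d_n<\infty$ for $G=1$.

If $\alpha>1$, take also $p>1$, and let $G=1+\|u\|$. By Hölder's inequality, the first term in (2) decays geometrically. The second is at most $\mathbb E\|U_n-U\|$, which does too. Theorem 3(a) applies in both cases. ∎

This corollary cannot be obtained by bounding the likelihood by a function of $\|u\|$. For $A=(I-\Delta)^{-1/2}$, Lemma 9 shows that any nondecreasing such bound almost surely grows at least like $\exp(c\|u\|^{2/3})$, whereas these priors have no moment of order $\alpha$.
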